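\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\tA}{\tilde{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}

\title{\textbf{A counterexample to the Faith--Menal conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, over every field, there is a right Noetherian algebra that is not right Artinian and whose finitely generated right modules are all torsionless. This disproves the Faith--Menal conjecture. The same construction gives a right self-injective, left Kasch ring that is not right Kasch.
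\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quasi-Frobenius rings can be characterised in many ways by annihilators, injectivity and chain conditions. Three long-standing conjectures predict that certain one-sided versions of these characterisations are already sufficient: the Faith conjecture, the FGF conjecture and the Faith--Menal conjecture. The book \cite{NY03} gives an account of all three. This paper is about the last of them.

A right Noetherian ring is quasi-Frobenius if and only if each of its one-sided ideals is an annihilator. A \emph{right Johns ring} is a right Noetherian ring in which this is required only of the right ideals. Johns \cite{Joh77} asserted that such a ring is right Artinian, but Faith and Menal \cite{FM92} found a counterexample. They then called a ring \emph{strongly right Johns} if all of its matrix rings are right Johns. They proved that these are exactly the right Noetherian rings that are left FP-injective or, equivalently, whose finitely generated right modules are torsionless \cite{FM94}. The Faith--Menal conjecture asserts that every strongly right Johns ring is quasi-Frobenius. It holds for semilocal rings and for left Noetherian rings \cite{FM94}, and under various other additional hypotheses; see \cite[Chapter~8]{NY03} and \cite{CDY04}. To our knowledge, the general case has been open since 1994.

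The conjecture is a statement of left-right symmetry: it says that a strongly right Johns ring is also strongly left Johns. We show that this symmetry fails, even when the right ideals and the radical are very simple.

\begin{alphtheorem}[Theorem~\ref{thm:FM}] \label{thm:A}
Over every field there is an algebra that is strongly right Johns and is not right Artinian. It can be chosen so that every right ideal is principal and the Jacobson radical has square zero. In particular, the Faith--Menal conjecture is false.
\end{alphtheorem}

Our starting point is the method of Cummings \cite{Cum24} for separating the two sides of a ring; see also \cite{Kra23}. She places the simple modules of a finite dimensional algebra $A$ in the corner of a triangular matrix ring, whose second diagonal entry is a product of copies of the dual numbers. Every simple right module then embeds in the ring. This forces the finitistic dimension on the left to be zero, while the right side retains the complexity of $A$.

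We glue in a simple module $W$ in the same way, but we need all finitely generated submodules of its injective envelope to embed as well. For this, the second diagonal entry has to be a left order in $\End_A(W)$. That entry brings its own modules, which need the same treatment, and the process closes up if the two diagonal entries can be identified. The resulting ring $\tA$ is a trivial extension of $A$ by $W$. The closest earlier example is that of Faith and Menal \cite{FM92}, which is also a trivial extension by a simple injective module, over a domain constructed by Resco \cite{Res87}. Our new ingredient is the following self-similar domain, which lets us treat all matrix rings at once.

\begin{alphtheorem}[Theorem~\ref{thm:domain}] \label{thm:B}
Over every field there is a principal right ideal domain $A$, not a division ring, that has a simple injective cogenerator $W$ and is isomorphic to a left order in $\End_A(W)$.
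\end{alphtheorem}

Like the domains of Cozzens \cite{Coz70}, the ring $A$ comes from differential operators. In positive characteristic it is completely explicit.

A related question concerns self-injective rings. By a theorem of Osofsky \cite{Oso66}, a right self-injective ring in which every simple \emph{right} module embeds is semiperfect with essential right socle. These are the right pseudo-Frobenius rings, and Dischinger and M\"uller \cite{DM86} showed that the notion is not left-right symmetric. It has been asked whether a right self-injective ring in which every simple \emph{left} module embeds must also be right pseudo-Frobenius; see \cite{NY03,YZ03}. Applied to a self-similar valuation domain, the construction $\tA$ gives a negative answer.

\begin{alphtheorem}[Theorem~\ref{thm:Kasch}] \label{thm:C}
Over every field there is a local algebra that is right self-injective and left Kasch, and whose right socle is zero.
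\end{alphtheorem}

\subsection*{Outline}

Section~\ref{sec:constr} defines the ring $\tA$ and identifies an injective module over it. In Section~\ref{sec:domain}, we build the domain of Theorem~\ref{thm:B}. In Section~\ref{sec:FM}, we determine when the finitely generated $\tA$-modules are torsionless and deduce Theorem~\ref{thm:A}. Section~\ref{sec:Kasch}, which depends only on Section~\ref{sec:constr}, contains the proof of Theorem~\ref{thm:C}.

\subsection*{Notation}

Rings have an identity, and a module is a right module unless we say otherwise. Endomorphisms of right modules are written on the left. Throughout, $k$ is an arbitrary field, and it is central in every $k$-algebra.
\begin{itemize}
\item A \emph{domain} is a non-zero ring without zero divisors. It need not be commutative.
\item A module is \emph{torsionless} if it embeds in a direct product of copies of the regular module.
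\item A subring $A$ of a division ring $D$ is a \emph{left order} in $D$ if for each $d\in D$ there is a non-zero $a\in A$ with $ad\in A$. By induction, a single $a$ can then be chosen for any finite subset of $D$.
\end{itemize}

\section{The construction of \texorpdfstring{$\tA$}{A}} \label{sec:constr}

In this section, we attach a module $W$ to a ring $A$. We first form a triangular matrix ring, and then tie its diagonal entries together by a ring homomorphism.

\begin{construction} \label{constr}
Let $A$ be a ring, let $W$ be an $A$-module, put $D=\End_A(W)$, and let $\theta\colon A\to D$ be a ring homomorphism. Define
\[
\tA=\left\{\begin{pmatrix} a&0\\ w&\theta(a)\end{pmatrix} : a\in A,\ w\in W\right\}\subseteq \begin{pmatrix} A&0\\ W&D\end{pmatrix}.
\]
We abbreviate the displayed matrix to $(a,w)$, so that
\[
(a,w)(a',w')=(aa',\,wa'+\theta(a)w').
\]
We identify $A$ with the subring of elements $(a,0)$, and $W$ with the ideal of elements $(0,w)$. Then $W^2=0$ and $\tA/W\cong A$.

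Let $E$ be the bottom row of the triangular matrix ring, and write its elements as $[w,d]$. It is a $D$-$\tA$-bimodule with
\[
d'[w,d]=[d'w,\,d'd] \quad\text{and}\quad [w,d](a,u)=[wa+du,\,d\theta(a)].
\]
Taking bottom rows defines a homomorphism of $\tA$-modules
\[
\iota\colon \tA\to E,\qquad (a,w)\mapsto[w,\theta(a)].
\]
It is injective if $\theta$ is injective, and bijective if $\theta$ is bijective.
\end{construction}

If $A$ is a $k$-algebra and $\theta$ is $k$-linear, then $\tA$ is a $k$-algebra.

\begin{example}
For $A=W=k$ and $\theta$ the identity, $\tA$ is the algebra of dual numbers. If $A$ is the ring of $p$-adic integers, $W$ is the Pr\"ufer $p$-group and $\theta$ is the natural isomorphism, then $\tA$ is a non-Artinian pseudo-Frobenius ring from \cite{Oso66}. In both cases the left and right actions on $W$ agree. In our applications they are very different.
\end{example}

The next lemma is the usual description of injective modules over a trivial extension; compare \cite{FGR75,Fai79}.

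\begin{lemma} \label{lem:injective}
In the setting of Construction~\ref{constr}, if $W$ is an injective $A$-module, then $E$ is an injective $\tA$-module. If $W$ is an injective cogenerator, then so is $E$.
\end{lemma}

\begin{proof}
As a right $A$-module, $\tA=A\oplus W$. Hence, sending $[w,d]$ to the map $(a,u)\mapsto wa+du$ gives a bijection $E\to\Hom_A(\tA,W)$. The formulas in Construction~\ref{constr} show that it is $\tA$-linear. By adjunction, $\Hom_{\tA}(M,E)\cong\Hom_A(M,W)$ naturally in the $\tA$-module $M$. A module $X$ is injective if and only if $\Hom(-,X)$ is exact, and it is an injective cogenerator if and only if, in addition, this functor vanishes on no non-zero module. Both statements follow.
\end{proof}

\section{A self-similar domain} \label{sec:domain}

In this section, we construct the ring $A$ and the module $W$ that are needed for Theorem~\ref{thm:A}. We begin by fixing our conventions for differential operators.

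A \emph{differential ring} is a ring $L$ with a derivation $\delta$, and its \emph{constants} are the elements of $\ker\delta$. For a differential division ring $K$, let $B(K)=K[\partial]$ be the Ore extension in which
\[
a\partial=\partial a+\delta(a)\qquad\text{for } a\in K.
\]
Its elements are uniquely of the form $\sum_i\partial^ia_i$ with $a_i\in K$. It is a principal left and right ideal domain. So it has a division ring of fractions $Q(K)$, in which it is both a left and a right order; see \cite{GW04}. Any differential ring $L$ containing $K$ as a differential subring is a right $B(K)$-module, with $K$ acting by right multiplication and $y\cdot\partial=\delta(y)$.

\begin{definition}
A differential ring $L\supseteq K$ is \emph{$K$-divisible} if $L\cdot b=L$ for every non-zero $b\in B(K)$. The differential division ring $K$ is \emph{linearly surjective} if it is itself $K$-divisible.
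\end{definition}

Theorem~\ref{thm:B} follows from two propositions. Proposition~\ref{prop:fixed} provides a linearly surjective $K$ whose constants are isomorphic to $Q(K)$, and Proposition~\ref{prop:localise} obtains $A$ as a localisation of $B(K)$. The first of these needs different constructions in positive characteristic and in characteristic zero. Both use the following observation.

\begin{lemma} \label{lem:nilpotent}
Let $L$ be a differential ring whose derivation is surjective and locally nilpotent, and let $C\subseteq L$ be a division subring consisting of constants. Then $L$ is $C$-divisible.
\end{lemma}

\begin{proof}
The element $\partial$ is central in $B(C)$. Write a non-zero element of $B(C)$ as $\partial^j(1-\partial g)c$, with $g\in B(C)$ and $0\neq c\in C$. Since $(\partial g)^n=\partial^ng^n$, the element $\partial g$ acts locally nilpotently on $L$. So $1-\partial g$ and $c$ act bijectively, and $\partial^j$ acts surjectively.
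\end{proof}

\begin{lemma} \label{lem:charp}
Suppose that $k$ has characteristic $p>0$. Then there is a linearly surjective division $k$-algebra $K$, with $k$-linear derivation, whose constants are isomorphic to $Q(K)$ as a $k$-algebra.
\end{lemma}

\begin{proof}
Let $F=k(y_{ij} : i\in\ZZ,\ j\geq1)$ be a rational function field. For each $i\in\ZZ$, let $\delta_i$ be the $k$-linear derivation of $F$ with
\[
\delta_i(y_{ij})=(y_{i1}\cdots y_{i,j-1})^{p-1}\quad\text{and}\quad\delta_i(y_{lj})=0\ \text{ for } l\neq i,
\]
where the empty product is $1$. These derivations commute. Form the ring $F[\partial_i:i\in\ZZ]$, in which the $\partial_i$ commute with each other and $a\partial_i=\partial_ia+\delta_i(a)$ for $a\in F$. It is a directed union of iterated Ore extensions of $F$, so it has a division ring of fractions $\Omega$. Let $Q_n$ be the division subalgebra of $\Omega$ generated by
\[
\{y_{ij},\ \partial_i : i\leq n,\ j\geq 1\}\cup\{y_{ij}^p : i>n,\ j\geq 1\}.
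\]
The shift $i\mapsto i+1$ induces an automorphism of $\Omega$ that maps $Q_{-1}$ onto $Q_0$. We find $K$ with constants $Q_{-1}$ and with $Q(K)\cong Q_0$.

Put $C=Q_{-1}$ and $y_j=y_{0j}$. The elements $y_j$ commute with $C$, and $y_j^p\in C$. For an integer $m\geq 0$ with base $p$ expansion $m=\sum_{j\geq1}m_jp^{j-1}$, put $y^{[m]}=\prod_jy_j^{m_j}$. Let $K_n$ be the $C$-span of the $y^{[m]}$ with $m<p^n$. It is a subring of $\Omega$ of finite dimension over $C$, and so it is a division ring. Put $K=\bigcup_nK_n$.

The derivation $\delta(a)=a\partial_0-\partial_0a$ of $\Omega$ vanishes on $C$, and
\[
\delta(y^{[m]})=\sum_{j:\,m_j\neq0}m_j\,y^{[m]}y_j^{-1}(y_1\cdots y_{j-1})^{p-1}.
\]
Let $m>0$. The term with the least $j$ is $m_jy^{[m-1]}$. After removing $p$-th powers, every other term is a $C$-multiple of some $y^{[m']}$ with $m'<m-1$. It follows that $\delta$ preserves each $K_n$, that it is locally nilpotent on $K$, and, by induction on $m$, that it is surjective on $K$. Moreover, if $z=\sum_{l\leq m}c_ly^{[l]}$ with $c_l\in C$ and $c_m\neq0$, then $\delta^m(z)\neq0$. So the constants of $K$ are exactly $C$.

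Let $b\in B(K)$ be non-zero, and choose $n$ with $b\in B(K_n)$. The left module $B(K_n)/B(K_n)b$ has finite dimension over $K_n$, and hence over $C$. The powers of $\partial$ are therefore linearly dependent over $C$ in this module. That is, $b'b$ is a non-zero element of $B(C)$ for some $b'\in B(K_n)$. By Lemma~\ref{lem:nilpotent}, we have $K=K\cdot b'b\subseteq K\cdot b$. Thus, $K$ is linearly surjective.

Finally, the powers of $\partial_0$ are right linearly independent over $F[\partial_i:i\neq0]$. Clearing denominators shows that they are right linearly independent over the division ring of fractions of this ring, which contains $K$. Hence, $K$ and $\partial_0$ generate a copy of $B(K)$ in $\Omega$. The division subalgebra that they generate is $Q_0$, so $Q(K)\cong Q_0\cong Q_{-1}=C$.
\end{proof}

In characteristic zero, we use iterated Laurent series in $x$, $\log x$, $\log\log x$, and so on. This is the familiar mechanism of logarithmic transseries \cite{ADH17}. We need it with coefficients in a division ring, so we give the details.

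\begin{lemma} \label{lem:series}
Suppose that $k$ has characteristic zero. To each division $k$-algebra $C$ one can assign, functorially, a linearly surjective division $k$-algebra $K(C)$ whose constants are $C$. Each element of $K(C)$ lies in $K(C')$ for some countably generated division subalgebra $C'$ of $C$.
\end{lemma}

\begin{proof}
For a differential ring $L$, let $T(L)=L(\!(x^{-1})\!)$ be the ring of Laurent series in a new central variable, with the derivation
\[
\delta\Big(\sum_{s\leq m}y_sx^s\Big)=\sum_{s\leq m}\big(sy_s+\delta(y_s)\big)x^{s-1}.
\]
The functor $T$ preserves inclusions and sends division rings to division rings.

We claim that if $L$ is $K$-divisible, then $T(L)$ is $T(K)$-divisible. Put $\eta=\partial x\in B(T(K))$. For $y\in L$, we have $(yx^s)\cdot\eta=(y\cdot(s+\partial))x^s$. A non-zero element of $B(T(K))$ can be written as $b=\sum_i\eta^ia_i$ with $a_i\in T(K)$. After multiplying $b$ on the right by a power of $x$, we may assume that all $a_i$ lie in $K[\![x^{-1}]\!]$ and that their coefficients $c_i$ at $x^0$ are not all zero. Then $b$ preserves each $x^sL[\![x^{-1}]\!]$, and
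\[
(yx^s)\cdot b\equiv(y\cdot b_s)x^s \pmod{x^{s-1}L[\![x^{-1}]\!]},\qquad\text{where } b_s=\sum_i(s+\partial)^ic_i\in B(K).
\]
Each $b_s$ is non-zero, so it acts surjectively on $L$. Hence, any equation $y\cdot b=z$ with $z\in T(L)$ can be solved one coefficient at a time, starting with the highest power of $x$ in $z$. This proves the claim.

Give $C$ the zero derivation. Then $C\subseteq C[x]\subseteq T(C)$ are inclusions of differential rings, and the derivation of $C[x]$ is $d/dx$. Applying $T^n$ gives inclusions
\[
K_n\subseteq L_n\subseteq K_{n+1},\qquad\text{where } K_n=T^n(C) \text{ and } L_n=T^n(C[x]).
\]
Put $K(C)=\bigcup_nK_n$. By Lemma~\ref{lem:nilpotent}, $L_0$ is $K_0$-divisible. So, by the claim, $L_n$ is $K_n$-divisible for all $n$. Every equation $y\cdot b=z$ over $K(C)$ with $b\neq0$ is defined over some $K_n$, and so has a solution in $L_n$. Thus, $K(C)$ is linearly surjective.

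To find the constants, note that $sy+\delta(y)\neq0$ whenever $s$ is a non-zero integer and $0\neq y\in K_n$. For $n=0$ this holds because the characteristic is zero, and for $n>0$ it holds because $\delta$ lowers the degree in the outermost variable. So a constant $\sum_s y_sx^s$ of $T(K_n)=K_{n+1}$ has $y_s=0$ for $s\neq0$, and $y_0$ is a constant of $K_n$. By induction, the constants of every $K_n$ are $C$.

The construction is functorial in $C$, and an element of $K_n$ has only countably many coefficients in $C$. This gives the last statement.
\end{proof}

\begin{proposition} \label{prop:fixed}
There is a linearly surjective division $k$-algebra $K$, with $k$-linear derivation, whose constants are isomorphic to $Q(K)$ as a $k$-algebra.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:charp}, we may assume that $k$ has characteristic zero. We use Ad\'amek's fixed point theorem \cite{Ada74}: if a category has an initial object and colimits of well-ordered chains, and an endofunctor $\Phi$ preserves colimits of chains of length $\omega_1$, then $\Phi(C)\cong C$ for some object $C$. Indeed, $C$ is the $\omega_1$-th iterate of $\Phi$ on the initial object.

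In the category of division $k$-algebras, $k$ is initial, all morphisms are injective, and the colimit of a chain is its union. Define $\Phi(C)=Q(K(C))$, with $K(C)$ as in Lemma~\ref{lem:series}. This is a functor, because an embedding of differential division rings extends uniquely to $B(-)$, fixing $\partial$, and then to $Q(-)$. An element of $\Phi(C)$ involves finitely many elements of $K(C)$, so it lies in $\Phi(C')$ for a countably generated $C'\subseteq C$. If $C$ is the union of a chain of length $\omega_1$, then $C'$ is contained in a term of the chain. Therefore, $\Phi$ preserves such unions. Take $C$ with $\Phi(C)\cong C$, and put $K=K(C)$.
\end{proof}

The $B(K)$-module $K$ need not be the only simple one. We remove the others by localising.

\begin{proposition} \label{prop:localise}
Let $K$ be a linearly surjective differential division ring with constants $C$. Then there is a ring $A$ with $B(K)\subseteq A\subseteq Q(K)$ such that the following hold.
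\begin{enumerate}
\item $A$ is a principal right ideal domain and a left order in $Q(K)$, and it is not a division ring.
\item The action of $B(K)$ on $W=K$ extends to $A$. The $A$-module $W$ is a simple injective cogenerator, and $\End_A(W)\cong C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $B=B(K)$. Every right ideal of the domain $B$ is principal, and every non-zero element of $B$ acts surjectively on $W$. So $W$ is an injective $B$-module by Baer's criterion. Let $\Sigma$ be the multiplicatively closed set of elements of $B$ that act bijectively on $W$. Then
\[
s\in\Sigma\iff\Hom_B(B/sB,W)=0.
\]
Given $s\in\Sigma$ and $b\in B$, choose $s'$ with $s'B=\{c\in B: bc\in sB\}$. Then $B/s'B$ embeds in $B/sB$. Since $W$ is injective, it follows that $\Hom_B(B/s'B,W)=0$, so $s'\in\Sigma$. As $bs'\in sB$, this shows that $\Sigma$ is a right Ore set. Put $A=B\Sigma^{-1}\subseteq Q(K)$. The action of $B$ on $W$ extends to $A$.

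Each right ideal of $A$ is generated by its intersection with $B$, and so by a single element of $B$. Since $B$ is a left order in $Q(K)$, so is $A$. The element $\partial$ annihilates $1\in W$, so it is not a unit of $A$. This proves the first statement.

The module $W$ is already simple over $K$. Every non-zero element $bs^{-1}$ of $A$ acts surjectively on $W$, so $W$ is injective over $A$, again by Baer's criterion. Let $bA$ be a maximal right ideal of $A$, with $b\in B$. Then $b\notin\Sigma$, so $\Hom_A(A/bA,W)\neq0$. Thus, $W$ is the only simple $A$-module up to isomorphism. Being injective, it is therefore a cogenerator.

Finally, $\End_A(W)=\End_B(W)$. The endomorphisms of the right $K$-module $K$ are the left multiplications, and left multiplication by $c$ commutes with $\delta$ if and only if $\delta(c)=0$. So $\End_A(W)\cong C$.
\end{proof}

\begin{theorem} \label{thm:domain}
There are a $k$-algebra $A$, a simple injective cogenerator $W$ for $A$, and an injective $k$-algebra homomorphism $\theta\colon A\to\End_A(W)$, such that $A$ is a principal right ideal domain, $A$ is not a division ring, and $\theta(A)$ is a left order in $\End_A(W)$.
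\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:localise} to the division ring $K$ of Proposition~\ref{prop:fixed}, and let $\theta$ be the composite $A\subseteq Q(K)\cong C\cong\End_A(W)$.
\end{proof}

\section{The Faith--Menal conjecture} \label{sec:FM}

In this section, we study $\tA$ when $W$ is simple, so that $D=\End_A(W)$ is a division ring. We first recall the rings that appear in the conjecture.

\begin{definition}[(Strongly) right Johns ring]
A ring $R$ is \emph{right Johns} if it is right Noetherian and each of its right ideals is the right annihilator of a subset of $R$. It is \emph{strongly right Johns} if $M_n(R)$ is right Johns for every $n\geq1$.
\end{definition}

The two conditions in the definition are treated separately. Proposition~\ref{prop:noetherian} gives the chain condition, and Proposition~\ref{prop:torsionless} gives the annihilator condition.

\begin{proposition} \label{prop:noetherian}
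In the setting of Construction~\ref{constr}, suppose that $A$ is a principal right ideal domain, $W$ is simple and $\theta$ is injective. Then every right ideal of $\tA$ is principal.
\end{proposition}

\begin{proof}
The ideal $W$ is a simple right $\tA$-module, so the right ideals inside it are principal. If $a\neq0$, then $\theta(a)$ is bijective, so $(a,u)W=W$ for every $u\in W$. Hence, any other right ideal $I$ contains $W$, and $I/W=aA$ for some non-zero $a\in A$. Then $I=aA\oplus W=(a,0)\tA$.
\end{proof}

\begin{proposition} \label{prop:torsionless}
In the setting of Construction~\ref{constr}, suppose that $W$ is a simple injective cogenerator and $\theta$ is injective. Then every finitely generated $\tA$-module is torsionless if and only if $\theta(A)$ is a left order in $D$.
\end{proposition}

\begin{proof}
Suppose that $\theta(A)$ is a left order in $D$. Let $M$ be a finitely generated $\tA$-module and let $0\neq m\in M$. By Lemma~\ref{lem:injective}, there is a homomorphism $f\colon M\to E$ with $f(m)\neq0$. Let $[w_1,d_1],\dots,[w_r,d_r]$ generate its image, and choose a non-zero $d\in\theta(A)$ with $dd_i\in\theta(A)$ for all $i$. Left multiplication by $d$ is an automorphism of the $\tA$-module $E$, and it sends each $[w_i,d_i]$ into $\iota(\tA)$. Therefore, $x\mapsto\iota^{-1}(df(x))$ is a homomorphism $M\to\tA$ that does not vanish on $m$. Hence, $M$ is torsionless.

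Conversely, let $d\in D$, and let $N$ be the submodule of $E$ generated by $[0,1]$ and $[0,d]$. It contains $[w,0]=[0,1](0,w)$ for all $w\in W$. If $N$ is torsionless, then some $g\colon N\to\tA$ is non-zero on one of these elements. Write $g[0,1]=(a,u)$ and $g[0,d]=(a',u')$. Then $g[w,0]=(0,\theta(a)w)$, so $a\neq0$. Applying $g$ to $[dw,0]=[0,d](0,w)$ gives $\theta(a)dw=\theta(a')w$ for all $w$. Thus, $\theta(a)d\in\theta(A)$.
\end{proof}

\begin{theorem} \label{thm:FM}
There is a strongly right Johns $k$-algebra $R$ that is not right Artinian, and so is not quasi-Frobenius. Moreover, every right ideal of $R$ is principal, every finitely generated right $R$-module is torsionless, and the Jacobson radical of $R$ has square zero.
\end{theorem}

\begin{proof}
Take $A$, $W$ and $\theta$ as in Theorem~\ref{thm:domain}, and put $R=\tA$. By Propositions~\ref{prop:noetherian} and~\ref{prop:torsionless}, the right ideals of $R$ are principal and the finitely generated $R$-modules are torsionless. In particular, $M_n(R)$ is right Noetherian for all $n$.

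A right ideal $I$ of $M_n(R)$ consists of the matrices whose columns lie in some submodule $N$ of $R^n$. Since $R^n/N$ is torsionless, $N$ is the common kernel of a set of homomorphisms $R^n\to R$. These homomorphisms are given by row vectors, and $I$ is the right annihilator of the set of matrices that have one of these vectors as their first row and zeros elsewhere. So $R$ is strongly right Johns.

The quotient $R/W\cong A$ is a domain but not a division ring, so $R$ is not right Artinian. Finally, $W$ is a cogenerator, so it is a faithful $A$-module. As it is also simple, $A$ has zero Jacobson radical. Therefore, the Jacobson radical of $R$ is $W$, which has square zero.
\end{proof}

\begin{remark}
By \cite{FM94}, the ring $R$ is left FP-injective. Hence, every monomorphism between finitely generated projective left $R$-modules splits, and a left module with a finite resolution by finitely generated projective modules is projective. This is the counterpart of the vanishing finitistic dimension in \cite{Cum24}. On the right, $(\partial,0)$ is a non-unit with zero right annihilator, so $R/(\partial,0)R$ has projective dimension one.
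\end{remark}

\begin{remark}
The ring $R$ is not a counterexample to the other two conjectures mentioned in the introduction. It is not semilocal, so the Faith conjecture does not apply to it. The FGF conjecture assumes that finitely generated modules embed in \emph{free} modules. The image of any homomorphism $R/W\to R^n$ lies in the semisimple module $W^{\oplus n}$, so $R/W$ has no such embedding.
\end{remark}

\section{Self-injective Kasch rings} \label{sec:Kasch}

In this section, we apply Construction~\ref{constr} with $\theta$ an isomorphism. As before, the work lies in finding a ring that reappears among the endomorphisms of one of its injective modules.

\begin{definition}[Kasch ring, pseudo-Frobenius ring]
A ring is \emph{right Kasch} if every simple right module embeds in it, and \emph{left Kasch} if every simple left module does. It is \emph{right pseudo-Frobenius} if it is right self-injective and right Kasch.
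\end{definition}

Let $\Gamma$ be the free abelian group with basis $\{\gamma_i:i\in\ZZ\}$, ordered so that an element is positive when its non-zero coordinate of largest index is positive. Let $\Gamma_n$ be the convex subgroup generated by the $\gamma_i$ with $i\leq n$. Let $F=k(\!(t^{\Gamma})\!)$ be the field of Hahn series, that is, of series $\sum_\gamma c_\gamma t^\gamma$ with well-ordered support. Write $v(f)$ for the least element of the support of $f$, with $v(0)=\infty$. Then
\[
V_n=\{f\in F: v(f)\geq\gamma\text{ for some }\gamma\in\Gamma_n\}
\]
is a valuation ring of $F$, with maximal ideal
\[
\mm_n=\{f\in F: v(f)>\gamma\text{ for all }\gamma\in\Gamma_n\}.
\]
The element $s=t^{\gamma_1}$ lies in $\mm_0$, and $V_1=V_0[s^{-1}]$. The shift $\gamma_i\mapsto\gamma_{i+1}$ induces a $k$-algebra isomorphism $V_0\to V_1$. So $V_0$ is isomorphic to a proper localisation of itself.

The following proposition is a case of the results of Matlis on maximal valuation rings \cite{Mat59}. We include a direct proof.

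\begin{proposition} \label{prop:Hahn}
The $V_0$-module $W=F/\mm_1$ is injective, and multiplication gives an isomorphism $V_1\cong\End_{V_0}(W)$.
\end{proposition}

\begin{proof}
Since $V_1$ is a localisation of $V_0$, injective $V_1$-modules are injective over $V_0$, and $V_0$-linear maps between $V_1$-modules are $V_1$-linear. So we may work over $V_1$.

We claim that every homomorphism $\varphi\colon I\to W$ from a $V_1$-submodule $I$ of $F$ is induced by multiplication by an element of $F$. For each non-zero $a\in I$, choose $c_a\in F$ with $\varphi(a)=c_aa+\mm_1$. The set $a^{-1}\mm_1$ consists of the series whose support is disjoint from the initial segment
\[
\Delta_a=\{\gamma\in\Gamma:\gamma+v(a)\leq\gamma'\text{ for some }\gamma'\in\Gamma_1\}.
\]
If $0\neq b\in aV_1$, then $\Delta_b\subseteq\Delta_a$ and $c_a-c_b\in b^{-1}\mm_1$, so $c_a$ and $c_b$ have the same coefficients on $\Delta_b$. Of any two elements of $I$, one is a $V_1$-multiple of the other. Hence, there is a formal series $c$ that agrees with $c_a$ on $\Delta_a$ for every $a$, and that vanishes outside the union of the $\Delta_a$. Its support is well-ordered, since its intersection with each initial segment $\Delta_a$ is. So $c\in F$, and $\varphi(a)=ca+\mm_1$ for all $a\in I$. This proves the claim.

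The claim for ideals $I$ of $V_1$ is Baer's criterion. The claim for $I=F$ shows that every endomorphism of $W$ is multiplication by some $c\in F$ with $c\mm_1\subseteq\mm_1$, that is, by an element of $V_1$. Finally, $V_1$ acts faithfully on $W$, because $cF=F$ for $c\neq0$.
\end{proof}

\begin{theorem} \label{thm:Kasch}
There is a local $k$-algebra $R$ that is right self-injective and left Kasch, and whose right socle is zero. In particular, $R$ is not right pseudo-Frobenius.
\end{theorem}

\begin{proof}
Take $A=V_0$ and $W=F/\mm_1$. Let $\theta$ be the composite of the shift $V_0\to V_1$ with the isomorphism of Proposition~\ref{prop:Hahn}, and put $R=\tA$. Since $\theta$ is bijective, $\iota\colon R\to E$ is an isomorphism. So $R$ is right self-injective by Lemma~\ref{lem:injective} and Proposition~\ref{prop:Hahn}.

The ring $R$ is local, with Jacobson radical $J=\mm_0\oplus W$. The shift maps $\mm_0$ onto $\mm_1$, so the non-zero element $(0,1+\mm_1)$ is annihilated by $J$ on the left. It generates a copy of the unique simple left $R$-module. Thus, $R$ is left Kasch.

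On the other hand, $(s,0)\in J$ and $(a,w)(s,0)=(as,ws)$. Multiplication by $s$ is injective on the domain $V_0$, and it is bijective on $W$ because $s$ is a unit of $V_1$. So no non-zero element of $R$ is annihilated by $J$ on the right. Therefore, the right socle of $R$ is zero.
\end{proof}

\begin{thebibliography}{ADH17}

\bibitem[Ad\'a74]{Ada74} J.~Ad\'amek. Free algebras and automata realizations in the language of categories. \emph{Comment. Math. Univ. Carolinae}, 15:589--602, 1974.

\bibitem[ADH17]{ADH17} M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven. \emph{Asymptotic Differential Algebra and Model Theory of Transseries}. Annals of Mathematics Studies 195. Princeton University Press, 2017.

\bibitem[CDY04]{CDY04} J.~Chen, N.~Ding, and M.~F. Yousif. On Noetherian rings with essential socle. \emph{J. Aust. Math. Soc.}, 76:39--49, 2004.

\bibitem[Coz70]{Coz70} J.~H. Cozzens. Homological properties of the ring of differential polynomials. \emph{Bull. Amer. Math. Soc.}, 76:75--79, 1970.

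\bibitem[Cum24]{Cum24} C.~Cummings. Left-right symmetry of finite finitistic dimension. \emph{Bull. Lond. Math. Soc.}, 56:624--633, 2024.

\bibitem[DM86]{DM86} F.~Dischinger and W.~M\"uller. Left PF is not right PF. \emph{Comm. Algebra}, 14:1223--1227, 1986.

\bibitem[Fai79]{Fai79} C.~Faith. Self-injective rings. \emph{Proc. Amer. Math. Soc.}, 77:157--164, 1979.

\bibitem[FGR75]{FGR75} R.~M. Fossum, P.~A. Griffith, and I.~Reiten. \emph{Trivial Extensions of Abelian Categories}. Lecture Notes in Mathematics 456. Springer, 1975.

\bibitem[FM92]{FM92} C.~Faith and P.~Menal. A counter-example to a conjecture of Johns. \emph{Proc. Amer. Math. Soc.}, 116:21--26, 1992.

\bibitem[FM94]{FM94} C.~Faith and P.~Menal. The structure of Johns rings. \emph{Proc. Amer. Math. Soc.}, 120:1071--1081, 1994.

\bibitem[GW04]{GW04} K.~R. Goodearl and R.~B. Warfield, Jr. \emph{An Introduction to Noncommutative Noetherian Rings}. Second edition. Cambridge University Press, 2004.

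\bibitem[Joh77]{Joh77} B.~Johns. Annihilator conditions in Noetherian rings. \emph{J. Algebra}, 49:222--224, 1977.

\bibitem[Kra23]{Kra23} H.~Krause. On the symmetry of the finitistic dimension. \emph{C. R. Math. Acad. Sci. Paris}, 361:1449--1453, 2023.

\bibitem[Mat59]{Mat59} E.~Matlis. Injective modules over Pr\"ufer rings. \emph{Nagoya Math. J.}, 15:57--69, 1959.

\bibitem[NY03]{NY03} W.~K. Nicholson and M.~F. Yousif. \emph{Quasi-Frobenius Rings}. Cambridge Tracts in Mathematics 158. Cambridge University Press, 2003.

\bibitem[Oso66]{Oso66} B.~L. Osofsky. A generalization of quasi-Frobenius rings. \emph{J. Algebra}, 4:373--387, 1966.

\bibitem[Res87]{Res87} R.~Resco. Division rings and $V$-domains. \emph{Proc. Amer. Math. Soc.}, 99:427--431, 1987.

\bibitem[YZ03]{YZ03} M.~F. Yousif and Y.~Zhou. Pseudo-Frobenius rings: characterizations and questions. \emph{Comm. Algebra}, 31:4473--4484, 2003.

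\end{thebibliography}

\end{document}
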